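\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\S{\mathfrak{S}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}

\title[The $\gamma$-vectors of flag manifolds]
{Sharp lower bounds for the $\gamma$-vectors of flag manifolds via $L^2$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetric and unimodal expansion of the Eulerian polynomials is an instance
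of Gal's conjecture on flag spheres, which Choi has recently proved. We find the
inequality that replaces it on an arbitrary closed manifold. Every flag
triangulation of dimension $d-1$ satisfies
$\gamma_j\ge 4^j\binom{d/2}{j}(\beta_{j-1}-\beta_{j-2}+\cdots\pm\beta_0)$ for
$1\le j\le d/2$, where the $\beta_i$ are the reduced Betti numbers modulo two.
The constant is best possible for all $d$ and $j$, and we characterize equality
for $j\le d/2-1$. For $j=2$ the bound holds over every field. This proves a
conjecture of Bibby, Odesky, Wang, Wang, Zhang and Zheng on flag $3$-manifolds
and extends it to all higher dimensions. We also extend Gal's inequalities, and
the vanishing theorem behind them, to a class of complexes without Poincar\'e
duality.
\end{abstract}

\maketitle

\section{Introduction}

Counting the permutations of $\{1,\dots,n\}$ by descents gives the Eulerian
polynomial $A_n(t)$. Foata and Sch\"utzenberger \cite{FS70} showed that
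\begin{equation}\label{eq:euler}
A_n(t)=\sum_{\pi\in\S_n}t^{\des\pi}
=\sum_{j=0}^{\lfloor (n-1)/2\rfloor}a_{n,j}\,t^j(1+t)^{n-1-2j}
\end{equation}
with nonnegative integers $a_{n,j}$. Shin and Zeng \cite{SZ12} used continued
fractions to refine this expansion and its analogue for derangements. They
closed with the corresponding conjecture for involutions, later proved by
Wang \cite{Wan19}.

There is a geometric reason to expect \eqref{eq:euler}. The polynomial $A_n(t)$
is the $h$-polynomial of the barycentric subdivision of the boundary of a
simplex. This sphere is \emph{flag}: every clique of its graph is a face.
Gal \cite{Gal05} conjectured that the $h$-polynomial of every flag
$(d-1)$-sphere has the form
\[
h(t)=\sum_{j=0}^{\lfloor d/2\rfloor}\gamma_j\,t^j(1+t)^{d-2j},\qquad \gamma_j\ge0 .
\]
For even $d$, the inequality $\gamma_{d/2}\ge0$ is the conjecture of Charney and
Davis \cite{CD95}, which Davis and Okun \cite{DO01} proved for $d=4$.
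Choi \cite{Cho26} has now proved Gal's conjecture for all flag $\F_2$-homology
spheres, by establishing the Singer conjecture for the associated cubical
manifolds. That vanishing theorem and the Charney--Davis inequality are also
obtained in \cite{Links}.

The numbers $\gamma_j$ make sense for any simplicial complex, but they need not
be nonnegative. For instance, $S^1\times S^4$ has a flag triangulation with
$\gamma_3=-64$. So one asks how they are controlled by the topology. Without
flagness the answer is known. Novik and Swartz \cite{NS09a,NS09b} proved, for
orientable closed $(d-1)$-manifolds whose vertex links have the Lefschetz
property, that
\begin{equation}\label{eq:NS}
h_j-h_{j-1}\ \ge\ \binom{d+1}{j}\bigl(\beta_{j-1}-\beta_{j-2}+\cdots\pm\beta_0\bigr)
\qquad(1\le j\le d/2),
\end{equation}
where the $\beta_i$ are reduced Betti numbers. The case of equality was studied
by Murai and Nevo \cite{MN14}. For connected flag $3$-manifolds, Bibby, Odesky,
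Wang, Wang, Zhang and Zheng \cite{BOW20} conjectured, on the basis of computer
experiments, that
\begin{equation}\label{eq:BOW}
\gamma_2\ \ge\ 16\,\beta_1 .
\end{equation}

In this paper we prove the flag counterpart of \eqref{eq:NS} in all dimensions
(cf.\ Theorem~\ref{thm:main}). With Betti numbers modulo two, it reads
\begin{equation}\label{eq:intro}
\gamma_j\ \ge\ 4^j\binom{d/2}{j}\bigl(\beta_{j-1}-\beta_{j-2}+\cdots\pm\beta_0\bigr)
\qquad(1\le j\le d/2).
\end{equation}
It holds for every closed manifold, orientable or not, and its constant cannot
be improved (cf.\ Theorem~\ref{thm:eq}). For spheres it is Gal's conjecture. We
also prove \eqref{eq:BOW} over every field (cf.\ Theorem~\ref{thm:two}).

Our method has two parts. The first is a vanishing theorem for the
$L^2$-homology of right-angled Coxeter groups (cf.\ Theorem~\ref{thm:van}). It
rests on two results of Choi, quoted in Section~\ref{sec:van}, and it replaces
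his use of Poincar\'e duality by a decomposition modelled on a formula of
Davis \cite{Dav98}. The second part writes $\gamma_j$ as the Euler
characteristic of a sheaf on $(\PP^1)^j$ and compares the higher cohomology of
this sheaf with the homology of the complex. The line bundles used there are the
ones from which Eisenbud and Schreyer \cite{ES09} built supernatural bundles.
Choi also derives Gal's conjecture from vanishing on all links, and we claim no
novelty for the case of spheres.

\section{Definitions and main results}

Let $K$ be a finite simplicial complex of dimension $d-1$ with vertex set $V$.
The empty set counts as a face, and $f_i$ is the number of faces of dimension
$i$. For $\rho\subseteq V$ we write $K-\rho$ for the subcomplex of faces
disjoint from $\rho$. If $K$ is flag, the link $\lk\sigma$ of a face is an
induced subcomplex, and hence is flag.

\begin{defn}
Put $x=t/(1+t)^2$. The numbers $\gamma_j(K)$, $j\ge0$, are defined by the
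identity of formal power series
\[
h_K(t)=\sum_{\sigma\in K}t^{|\sigma|}(1-t)^{d-|\sigma|}=(1+t)^d\,\gamma_K(x),
\qquad \gamma_K(x)=\sum_{j\ge0}\gamma_j(K)\,x^j .
\]
\end{defn}

For spheres this is the usual definition. In general $\gamma_j$ is a linear
combination of $f_{-1},\dots,f_{j-1}$. For example,
\[
\gamma_1=f_0-2d,\qquad \gamma_2=f_1-(2d-3)f_0+2d(d-2).
\]
For a field $\F$, let $\beta_i(K;\F)=\dim\tilde H_i(K;\F)$. Set
\[
c_{d,j}=4^j\binom{d/2}{j}=\frac{2^j}{j!}\,d(d-2)\cdots(d-2j+2),
\qquad
B_j(K;\F)=\sum_{i=1}^{j}(-1)^{j-i}\beta_{i-1}(K;\F),
\]
and
\[
\bar\gamma_j(K)=\gamma_j(K)-c_{d,j}\,B_j(K;\F_2).
\]

We call $K$ an \emph{$\F$-homology manifold} if the link of every nonempty face
$\sigma$ has the $\F$-homology of $S^{d-|\sigma|-1}$. It is an
\emph{$\F$-homology sphere} if this also holds for $\sigma=\emptyset$. A
triangulation of a closed manifold is a homology manifold over every field. Our
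proof works under a weaker hypothesis.

\begin{defn}
A flag complex $L$ is \emph{robust} if, for every face $\rho$ of $L$, the
complex $L-\rho$ is Cohen--Macaulay over $\F_2$ and has the same dimension as
$L$. A flag complex is \emph{locally robust} if it is pure and all its vertex
links are robust.
\end{defn}

A link in $L-\rho$ has the form $\lk\sigma-\rho'$, where $\rho'$ is a face of
$\lk\sigma$, and every such pair $(\sigma,\rho')$ occurs. So, by Reisner's
criterion, $L$ is robust if and only if
\begin{equation}\label{eq:robust}
\tilde H_i(\lk\sigma-\rho';\F_2)=0\qquad
(\sigma\in L,\ \ \rho'\in\lk\sigma,\ \ i<\dim L-|\sigma|).
\end{equation}
In particular, links of robust complexes are robust. By Alexander duality,
deleting the vertices of a nonempty face from a homology sphere leaves an
acyclic complex. Hence flag $\F_2$-homology spheres are robust, and
\emph{flag $\F_2$-homology manifolds are locally robust}.

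\begin{thm}\label{thm:main}
Let $K$ be a locally robust complex of dimension $d-1$, for instance a flag
triangulation of a closed manifold. For $1\le j\le d/2$ and every vertex $v$ we
have
\begin{equation}\label{eq:main}
\bar\gamma_j(K)\ \ge\ \tfrac12\,\gamma_j(\lk v)\ \ge\ 0 .
\end{equation}
Moreover, if $K$ is robust, then $\gamma_j(K)\ge0$ for all $j\ge0$.
\end{thm}

\begin{cor}\label{cor:manifold}
Let $K$ be a flag triangulation of a closed $(d-1)$-manifold.
\begin{itemize}
\item[(i)] For $1\le j\le d/2-1$ we have
$\beta_j(K;\F_2)\le\gamma_j(K)/c_{d,j}+\gamma_{j+1}(K)/c_{d,j+1}$.
\item[(ii)] If $K$ has the rational homology of $S^{d-1}$, then Gal's
inequalities hold for $K$. More precisely, for $1\le j\le d/2$,
\[
\gamma_j(K)\ \ge\ c_{d,j}\,\dim_{\F_2}\bigl(\tilde H_{j-1}(K;\Z)\otimes\F_2\bigr).
\]
\end{itemize}
\end{cor}

Indeed, (i) follows from $B_j+B_{j+1}=\beta_j$, and (ii) from the universal
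coefficient theorem. Manifolds with $2$-torsion in homology, such as
$\mathbb{RP}^{2m-1}$ with $m\ge2$, are not $\F_2$-homology spheres. For them
(ii) is not covered by \cite[Theorem~1.2]{Cho26}.

The next result shows that \eqref{eq:intro} is sharp and describes the extremal
complexes.

\begin{thm}\label{thm:eq}
Let $1\le j\le d/2$.
\begin{itemize}
\item[(i)] For every triangulable closed manifold $M$ of dimension $j-1$, the
manifold $M\times S^{d-j}$ has a flag triangulation $K$ with
$\bar\gamma_j(K)=0$. In particular, $S^{j-1}\times S^{d-j}$ has one with
$\gamma_j=c_{d,j}$.
\item[(ii)] Let $K$ be locally robust of dimension $d-1$, and let $j\le d/2-1$.
Then $\bar\gamma_j(K)=0$ if and only if $\gamma_j(\lk v)=0$ for every vertex
$v$. In that case $\beta_j(K;\F_2)=0$ and $\bar\gamma_{j+1}(K)=0$.
\end{itemize}
\end{thm}

For $j=2$ there is no restriction on the characteristic.

\begin{thm}\label{thm:two}
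Let $\F$ be any field, and let $K$ be a connected flag $\F$-homology manifold of
dimension $d-1\ge3$. Then
\[
\gamma_2(K)\ \ge\ 2d(d-2)\,\beta_1(K;\F).
\]
\end{thm}

The case $d=4$ is the conjecture \eqref{eq:BOW}.

\begin{ex}
Spherical buildings are robust. Their links are again buildings, so it suffices
to check \eqref{eq:robust} for $\sigma=\emptyset$. For $\rho'=\emptyset$ this is
the Solomon--Tits theorem. For $\rho'=\rho\cup\{v\}$, induction and the
Mayer--Vietoris sequence leave only one thing to show: every cycle $z$ of degree
$\dim L-1$ in $\lk v-\rho$ bounds in $L-\rho'$. The geodesics from $v$ through
$z$ to a fixed vertex opposite to $v$ sweep out a cycle. This cycle avoids
$\rho$ and agrees with $v*z$ near $v$. Removing $v*z$ from it gives the required
chain.

The building of $GL_n(\F_q)$ has $h$-polynomial
$\sum_{\pi\in\S_n}q^{\inv\pi}t^{\des\pi}$ (see \cite{Bjo84}). By
Theorem~\ref{thm:main}, for every prime power $q$ this polynomial has an
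expansion like \eqref{eq:euler}, as an infinite series with nonnegative
coefficients.
\end{ex}

\begin{rmk}
One cannot weaken ``robust'' to ``doubly Cohen--Macaulay'', where only single
vertices are deleted. Glue two boundaries of the $d$-dimensional cross-polytope
along a facet, keeping that facet. The result is flag and doubly
Cohen--Macaulay, and it has $\gamma_2=-d(d-3)/2$.
\end{rmk}

Our last theorem needs some more notation. For a flag complex $K$, let
\[
Z_K=\bigl\{y\in[-1,1]^V:\ \{v:|y_v|<1\}\in K\bigr\}.
\]
This is a connected aspherical cube complex. Its fundamental group $G$ is the
commutator subgroup of the right-angled Coxeter group of $K$. The group $G$
embeds in a right-angled Artin group, so it is residually torsion-free
nilpotent. For such a group and any field $\F$, the algebra $\F G$ embeds in its
Hughes-free division ring $D_G$ \cite{Jai21}. For a subgroup $H$, the division
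subring of $D_G$ generated by $\F H$ is $D_H$. These facts are collected in
\cite[Sections 2 and 3]{Cho26}. The \emph{$L^2$-Betti numbers} of $K$ over $\F$
are
\[
b_i(K;\F)=2^{-|V|}\dim_{D_G}H_i(Z_K;D_G).
\]

\begin{thm}\label{thm:van}
Let $K$ be a flag complex and $n\ge0$. Suppose that
$\tilde H^{i-1}(K-\rho;\F_2)=0$ for all faces $\rho$ of $K$ and all $i<n$. Then
$b_i(K;\F_2)=0$ for $2i<n$.
\end{thm}

For a homology sphere and $n=d$, this is the lower half of Choi's vanishing
theorem. Readers interested only in manifolds may use
\cite[Theorem~1.1]{Cho26} in its place.

Theorems~\ref{thm:main}, \ref{thm:eq}, \ref{thm:two} and \ref{thm:van} are
proved in Sections~\ref{sec:main}--\ref{sec:van}, in this order. The proof of
Theorem~\ref{thm:van} uses only the first paragraph of Section~\ref{sec:walls}.
The last section states the problems that remain open.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

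Until the last step, $\F$ is an arbitrary field and $K$ is a pure flag complex
of dimension $d-1$. We write $Z=Z_K$ and $D=D_G$, and we omit $\F$ from the
notation for Betti numbers.

\subsection{Two identities}
Put $u=(1-t)/(1+t)$, so that $u^2=1-4x$. For $\sigma\in K$ and $e\ge0$, put
\[
\chi_\sigma=\sum_{\sigma\subseteq\tau\in K}(-1)^{|\tau|-|\sigma|}\,2^{-|\tau|},
\qquad p(e)=e(e-2)\cdots(e-2j+2).
\]

\begin{lem}\label{lem:id}
For every $j\ge1$ we have
\begin{align}
\frac{j!}{2^j}\,\gamma_j(K)&=(-1)^j\sum_{\sigma\in K}p(d-|\sigma|)\,\chi_\sigma,
\label{eq:taylor}\\
\sum_{v\in V}\gamma_j(\lk v)&=(j+1)\gamma_{j+1}(K)+(2d-4j)\gamma_j(K).
\label{eq:links}
\end{align}
\end{lem}

\begin{proof}
Let $f(z)=\sum_{\tau\in K}z^{|\tau|}$ and $z=t/(1-t)$. Then
$z=\frac1{2u}-\frac12$ and $\gamma_K(x)=u^df(z)$. Expanding each $z^{|\tau|}$ by
the binomial theorem gives
\[
\gamma_K(x)=\sum_{\sigma\in K}\chi_\sigma\,u^{d-|\sigma|}.
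\]
The coefficient of $x^j$ in $u^e=(1-4x)^{e/2}$ is $(-2)^jp(e)/j!$, and
\eqref{eq:taylor} follows. Next, $f'(z)$ is the sum of the corresponding
polynomials of the vertex links. Therefore
\[
\sum_v\gamma_{\lk v}(x)=u^{d-1}f'(z)=2d\,\gamma_K(x)+(1-4x)\gamma_K'(x),
\]
which is \eqref{eq:links}.
\end{proof}

For spheres, \eqref{eq:links} goes back to Gal \cite{Gal05}.

\subsection{The walls of $Z$}\label{sec:walls}
A cube of $Z$ has \emph{type} $\tau$ if its free coordinates are those in
$\tau$. There are $2^{|V|-|\tau|}$ such cubes. Given a local system on $Z$, let
$C_\tau$ be the group of chains on the cubes of type $\tau$. For $v\in\tau$, let
$\partial_v\colon C_\tau\to C_{\tau\setminus v}$ send a cube to its face $y_v=1$
minus its face $y_v=-1$. These maps commute. They are injective, because
distinct cubes of type $\tau$ have distinct faces $y_v=1$. For $\sigma\in K$,
let
\[
Z^\sigma=\{y\in Z:\ y_v=0\text{ for all }v\in\sigma\}.
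\]
Fix a linear order on $V$. The chain complex of $Z^\sigma$ is
\[
C(\sigma)=\bigoplus_{\sigma\subseteq\tau\in K}C_\tau .
\]
Here $C_\tau$ lies in degree $|\tau|-|\sigma|$, and the differential on it is
the alternating sum of the $\partial_w$ with $w\in\tau\setminus\sigma$. If
$\lk\sigma$ has $m$ vertices, then $Z^\sigma$ is a disjoint union of
$2^{|V|-|\sigma|-m}$ copies of $Z_{\lk\sigma}$. Since $\lk\sigma$ is an induced
subcomplex, the coordinate projection maps $Z$ to $Z_{\lk\sigma}$, and it is a
homeomorphism on each copy. So the fundamental group of each copy injects into
$G$.

For the rest of this section the local system is $D$. Homology commutes with
extension of division rings, so
\begin{equation}\label{eq:wall}
2^{-|V|}\dim_DH_i(C(\sigma))=2^{-|\sigma|}\,b_i(\lk\sigma).
\end{equation}
We say that a face $\sigma$ is \emph{$j$-good} if
\[
b_i(\lk\sigma)=0\qquad\text{for all }\ i<\min\bigl(j,\ (d-|\sigma|)/2\bigr).
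\]

\subsection{A complex of sheaves}

\begin{prop}\label{prop:sheaf}
Let $j\ge1$, and suppose that every nonempty face of $K$ is $j$-good.
\begin{itemize}
\item[(i)] If the empty face is also $j$-good, then $\gamma_j(K)\ge0$.
\item[(ii)] If $2j\le d$, then for every vertex $v$,
\[
\gamma_j(K)-c_{d,j}\sum_{i=0}^j(-1)^{j-i}b_i(K)\ \ge\ \tfrac12\gamma_j(\lk v)\ \ge\ 0.
\]
\end{itemize}
\end{prop}

\begin{proof}
Choose a finite extension $k$ of $\F$ containing distinct elements $\alpha_w$,
$w\in V$. Let $X=(\PP^1_k)^j$, with affine coordinates $z_1,\dots,z_j$, and
consider the sections
\[
s_w=(z_1-\alpha_w)\cdots(z_j-\alpha_w)\in H^0\bigl(X,\cO(1,\dots,1)\bigr).
\]
At a common zero of the $s_w$ with $w\in\tau$, each of these $\alpha_w$ occurs
as a coordinate. So the common zero set is empty or has codimension $|\tau|$. As
$X$ is smooth, the Koszul complex of $(s_w)_{w\in\tau}$ has homology only in
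degree zero.

For $e\ge0$ let
\[
\cE_e=\cO(-e-1,\ -e+1,\ \dots,\ -e+2j-3).
\]
Multiplication by $s_w$ maps $\cE_e$ to $\cE_{e-1}$. The cohomology of
$\cO_{\PP^1}(-m-1)$ has dimension $|m|$. It lies in degree one if $m>0$, and in
degree zero if $m<0$. By the K\"unneth formula, $\cE_e$ has cohomology only in
degree
\[
q(e)=\min\bigl(j,\lceil e/2\rceil\bigr),
\qquad\text{and}\qquad \chi(\cE_e)=(-1)^jp(e).
\]

Define a complex $\cG$ of sheaves of $D$-vector spaces on $X$ by
\[
\cG_n=\bigoplus_{\substack{\sigma\subseteq\tau\in K\\ |\tau|-|\sigma|=n}}
C_\tau\otimes_\F\cE_{d-|\sigma|}.
\]
If $\tau\setminus\sigma=\{w_1<\dots<w_n\}$, the differential on the summand
$(\sigma,\tau)$ is
\[
\sum_{r=1}^n(-1)^{r-1}\bigl(\partial_{w_r}\otimes1+1\otimes s_{w_r}\bigr).
\]
The two terms take values in the summands $(\sigma,\tau\setminus w_r)$ and
$(\sigma\cup w_r,\tau)$, respectively. All the operators commute, so the
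differential has square zero. We write $\HH_n$ for hypercohomology in degree
$-n$. We write $\dim'$ for the $D$-dimension divided by $2^{|V|}[k:\F]$. Then
\eqref{eq:taylor} becomes
\begin{equation}\label{eq:chi}
\sum_n(-1)^n\dim'\HH_n(\cG)=\frac{j!}{2^j}\,\gamma_j(K).
\end{equation}

First filter $\cG$ by $|\tau|$. The graded pieces are twisted Koszul complexes
of the sequences $(s_w)_{w\in\tau}$, tensored with $C_\tau$. So $\cG$ has
homology only in degree zero, and
\begin{equation}\label{eq:pos}
\HH_n(\cG)=0\qquad(n>0).
\end{equation}

Next filter $\cG$ by $|\sigma|$. The graded pieces are the complexes
$C(\sigma)\otimes\cE_e$ with $e=d-|\sigma|$, and
\begin{equation}\label{eq:piece}
\HH_n\bigl(C(\sigma)\otimes\cE_e\bigr)
=H_{n+q(e)}(C(\sigma))\otimes_\F H^{q(e)}(X,\cE_e).
\end{equation}
An integer is smaller than $q(e)$ exactly when it is smaller than
$\min(j,e/2)$. So, by \eqref{eq:wall}, the group \eqref{eq:piece} vanishes for
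$n<0$ whenever $\sigma$ is $j$-good. Under the hypothesis of (i), only
$\HH_0(\cG)$ is left in \eqref{eq:chi}. This proves (i).

For (ii), let $\cG'\subseteq\cG$ be the subcomplex formed by the summands with
$\sigma\ne\emptyset$. Then $\HH_n(\cG')=0$ for $n<0$. The quotient $\cG/\cG'$ is
$C(\emptyset)\otimes\cE_d$. Since $q(d)=j$, we have
\[
\dim'\HH_n(\cG/\cG')=p(d)\,b_{n+j}(K).
\]
By the long exact sequence, the map $\HH_n(\cG)\to\HH_n(\cG/\cG')$ is bijective
for $n<0$ and surjective for $n=0$. Let $R$ be its kernel for $n=0$. From
\eqref{eq:chi} and \eqref{eq:pos} we obtain
\begin{equation}\label{eq:excess}
\frac{j!}{2^j}\,\gamma_j(K)=\dim'R+p(d)\sum_{i=0}^j(-1)^{j-i}b_i(K).
\end{equation}

It remains to bound $\dim'R$ from below. Let $\cG^v\subseteq\cG'$ be the
subcomplex formed by the summands with $v\in\sigma$. The same two filtrations
show that $\HH_n(\cG^v)=0$ for $n\ne0$. For $v\in\sigma$, the number
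$\chi_\sigma$ is half the corresponding number for the face $\sigma\setminus v$
of $\lk v$. So \eqref{eq:taylor}, applied to $\lk v$, gives
\[
\dim'\HH_0(\cG^v)=\frac12\cdot\frac{j!}{2^j}\,\gamma_j(\lk v).
\]
In particular $\gamma_j(\lk v)\ge0$. Now filter $\cG/\cG^v$ by the size of
$\pi=\tau\setminus v$. The piece belonging to $\pi$ is the tensor product of a
twisted Koszul complex of $(s_w)_{w\in\pi}$ with the two-term complex
$\partial_v\colon C_{\pi\cup v}\to C_\pi$. Here $C_{\pi\cup v}=0$ if $\pi\cup v$
is not a face. As $\partial_v$ is injective, this piece has homology only in
degree zero. Hence $\HH_1(\cG/\cG^v)=0$, and $\HH_0(\cG^v)$ injects into
$\HH_0(\cG)$. Its image lies in $R$, because $\cG^v\subseteq\cG'$. Multiplying
\eqref{eq:excess} by $2^j/j!$ now gives (ii).
\end{proof}

\subsection{Comparison with ordinary homology}

\begin{prop}\label{prop:compare}
Let $1\le j\le d/2$, and suppose that every nonempty face of $K$ is $j$-good.
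Then $b_i(K)=\beta_{i-1}(K)$ for $i<j$, and $b_j(K)\ge\beta_{j-1}(K)$.
\end{prop}

\begin{proof}
Let $Y$ be the union of the walls $Z^{\{v\}}$, $v\in V$. The intersection of the
walls indexed by a set $\sigma$ is $Z^\sigma$ if $\sigma$ is a face, and is
empty otherwise. So there is a Mayer--Vietoris spectral sequence
\[
E^1_{r,i}=\bigoplus_{\sigma\in K,\ |\sigma|=r+1}H_i(Z^\sigma;D)
\ \Longrightarrow\ H_{r+i}(Y;D).
\]
If $r+i\le j-1$, then $i<j$ and $2i+r+1\le2j-1<d$. Hence $E^1_{r,i}=0$, by
\eqref{eq:wall} and $j$-goodness. It follows that $H_n(Y;D)=0$ for $n<j$.

Subdivide $Z$ along the hyperplanes $y_v=0$. The cells not contained in $Y$ are
indexed by a vertex $\varepsilon\in\{\pm1\}^V$ of $Z$ and a face $\tau\in K$.
Such a cell is given by $0<\varepsilon_vy_v<1$ for $v\in\tau$, and
$y_v=\varepsilon_v$ for $v\notin\tau$. For fixed $\varepsilon$, the closures of
these cells form a cone over $K$, on which the local system is trivial. So the
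chain complex of the pair $(Z,Y)$ is a direct sum of $2^{|V|}$ copies of the
augmented chain complex of $K$ with coefficients in $D$, shifted up by one. Thus
\[
2^{-|V|}\dim_DH_n(Z,Y;D)=\beta_{n-1}(K).
\]
By the exact sequence of the pair, the map $H_n(Z;D)\to H_n(Z,Y;D)$ is bijective
for $n<j$ and surjective for $n=j$.
\end{proof}

Since $\beta_{-1}(K)=0$, Propositions~\ref{prop:sheaf}(ii) and
\ref{prop:compare} together give the following statement, over any field. If
$1\le j\le d/2$ and every nonempty face of $K$ is $j$-good, then for every
vertex $v$,
\begin{equation}\label{eq:transfer}
\gamma_j(K)-c_{d,j}\,B_j(K;\F)\ \ge\ \tfrac12\gamma_j(\lk v)\ \ge\ 0.
\end{equation}

Now take $\F=\F_2$. A robust complex of dimension $e-1$ satisfies the hypothesis
of Theorem~\ref{thm:van} with $n=e$, so its numbers $b_i$ vanish for $2i<e$.
Hence every nonempty face of a locally robust complex is $j$-good for all $j$,
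and \eqref{eq:transfer} is \eqref{eq:main}. If $K$ is robust, the empty face is
also $j$-good for all $j$. The last assertion of the theorem then follows from
Proposition~\ref{prop:sheaf}(i) and $\gamma_0=1$. \qed

\section{Proof of Theorem~\ref{thm:eq}}

(i) Give $M$ a flag triangulation, for instance a barycentric subdivision. Let
$O$ be the boundary of the cross-polytope of dimension $m=d-j+1$. Order the
vertices of $M$ and of $O$ linearly, and let $K$ be the staircase triangulation
of $M\times O$. Its faces are the chains in the product order whose two
projections are faces. This condition can be tested on pairs of vertices, so $K$
is flag.

For a complex $L$, let $H_L(n)$ be the number of monomials of degree $n$ whose
support is a face of $L$. Then
\[
H_K(n)=H_M(n)H_O(n),\qquad
\sum_{n\ge0}H_O(n)t^n=u^{-m},\qquad
\sum_{n\ge0}H_K(n)t^n=u^{-d}\gamma_K(x).
\]
We have $H_M(0)=1$. For $n\ge1$ we have $H_M(n)=\phi(n)$, where
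\[
\phi(n)=\sum_{\emptyset\ne\sigma\in M}\binom{n-1}{|\sigma|-1}.
\]
This polynomial has degree $j-1$ and satisfies $\phi(0)=\chi(M)$. Klee's form of
the Dehn--Sommerville relations \cite{Kle64} says that
$\phi(-n)=(-1)^{j-1}\phi(n)$. With $\vartheta=t\,\frac{d}{dt}$ we therefore get
\[
\gamma_K(x)=u^d\,\phi(\vartheta)\,u^{-m}+\bigl(1-\chi(M)\bigr)u^d .
\]
Now $\vartheta u^{-a}=\frac a2\,(u^{-a-1}-u^{-a+1})$. Only powers $\vartheta^r$
with $r\le j-1$ and $r\equiv j-1\pmod 2$ occur in $\phi(\vartheta)$, and
$d-m=j-1$. So the first term is a linear combination of $1,u^2,\dots,u^{2j-2}$,
which is a polynomial in $x$ of degree less than $j$. Hence
\[
\gamma_j(K)=(-1)^{j-1}\bigl(\chi(M)-1\bigr)\,c_{d,j}=c_{d,j}\,B_j(M;\F_2).
\]
Since $d-j\ge j$, the complexes $K$ and $M$ have the same Betti numbers in
degrees below $j$. Thus $\bar\gamma_j(K)=0$.

(ii) We have $(j+1)c_{d,j+1}=(2d-4j)c_{d,j}$ and $B_j+B_{j+1}=\beta_j$. So
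\eqref{eq:links} can be written as
\[
\sum_{v\in V}\gamma_j(\lk v)=(j+1)\,\bar\gamma_{j+1}(K)
+(2d-4j)\bigl(\bar\gamma_j(K)+c_{d,j}\,\beta_j(K;\F_2)\bigr).
\]
As $j+1\le d/2$, all the terms on the right are nonnegative by
Theorem~\ref{thm:main}, and their coefficients are positive. If the left side is
zero, they all vanish. Conversely, if $\bar\gamma_j(K)=0$, then
\eqref{eq:main} gives $\gamma_j(\lk v)=0$ for every $v$. \qed

\begin{ex}
The staircase triangulation of the product of a $4$-cycle and the boundary of an
octahedron has $24$ vertices and $120$ edges. So this flag $S^1\times S^2$ has
$\gamma_2=120-5\cdot24+16=16$. For $M=S^1$ and $d=6$, the proof shows that
$\gamma_K(x)-(1-4x)^3$ is linear. This gives the triangulation of
$S^1\times S^4$ with $\gamma_3=-64$ mentioned in the introduction.
\end{ex}

\section{Proof of Theorem~\ref{thm:two}}

We have $c_{d,2}=2d(d-2)$, and $B_2=\beta_1$ because $K$ is connected. By
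\eqref{eq:transfer}, it is enough to show that every flag $\F$-homology sphere
$L$ of dimension $e-1$ satisfies
\begin{equation}\label{eq:low}
b_i(L;\F)=0\qquad\text{for }\ i<\min(2,e/2).
\end{equation}
We use induction on $e$. There is nothing to prove for $e=0$. If $e\ge1$, then
$L$ has two nonadjacent vertices, so the group $G=\pi_1(Z_L)$ has an element
$g\ne1$. As $g-1$ is invertible in $D_G$, we get $b_0(L;\F)=0$. This settles the
cases $e\le2$.

If $e=3$, then $L$ is a $2$-sphere and $Z_L$ is a closed aspherical
$3$-manifold. We use two known results.
\begin{itemize}
\item A closed aspherical $3$-manifold whose fundamental group is a subgroup of
a finitely generated right-angled Coxeter group has a finite cover that fibres
over the circle (Agol \cite[Theorems 2.2 and 5.1]{Ago08}).
\item Let $Z$ be a finite connected complex whose fundamental group $G$ is
residually torsion-free nilpotent, and let $\F$ be any field. Then
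$\dim_{D_G}H_i(Z;D_G)$ is the infimum, over the finite covers $Z'\to Z$, of
$\dim H_i(Z';\F)$ divided by the degree of the cover (Avramidi, Okun and
Schreve \cite{AOS24}).
\end{itemize}
The cyclic covers of a surface bundle that come from covers of the circle have
bounded Betti numbers and unbounded degree. Hence $b_1(L;\F)=0$.

If $e\ge4$, every nonempty face of $L$ is $2$-good by induction. Then
Proposition~\ref{prop:compare} gives $b_1(L;\F)=\beta_0(L;\F)=0$. This proves
\eqref{eq:low}. \qed

\section{Proof of Theorem~\ref{thm:van}}\label{sec:van}

In this section $\F=\F_2$, $Z=Z_K$ and $D=D_G$. Let $T=D\otimes_{\F_2}D$, with
the diagonal action of $G$. We quote two results of Choi.
\begin{itemize}
\item[(C1)] If $G$ embeds in a right-angled Artin group, then $H_i(H;T)=0$ for
every subgroup $H$ of $G$ and every $i>0$.
\item[(C2)] Let $X$ be a connected simplicial complex and $N$ a module over
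$\F_2[\pi_1X]$. If $H^i(X;N\otimes_{\F_2}N)=0$ for all $i<n$, then $H^i(X;N)=0$
for $2i<n$.
\end{itemize}
For $H=G$, statement (C1) is \cite[Theorem~3.5]{Cho26}, combined with Lemmas~3.1
and~4.1 there. The general case follows because $T$ is, as an $H$-module, a
direct sum of copies of $D_H\otimes D_H$. Statement (C2) is
\cite[Proposition~4.4]{Cho26}. Homology and cohomology with coefficients in $D$
have the same dimension \cite[Lemma~4.2]{Cho26}. So, by (C2), it suffices to
show that $H^i(Z;T)=0$ for $i<n$. This is immediate from the following lemma and
the hypothesis on $K$.

\begin{lem}
There are $\F_2$-vector spaces $E_\rho$, $\rho\in K$, such that for all $i$,
\[
H^i(Z;T)\ \cong\ \bigoplus_{\rho\in K}\tilde H^{i-1}(K-\rho;\F_2)\otimes E_\rho .
\]
\end{lem}

\begin{proof}
Take the groups $C_\tau$ and the complexes $C(\sigma)$ of
Section~\ref{sec:walls}, now with coefficients in $T$. Each component of
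$Z^\sigma$ is aspherical, and its fundamental group injects into $G$. By (C1),
the complex $C(\sigma)$ has homology only in degree zero.

Choose a complement $E_\rho$ to $\sum_v\partial_vC_{\rho\cup v}$ in $C_\rho$,
and put
\[
P_\tau=\bigoplus_{\tau\subseteq\rho\in K}E_\rho .
\]
Map the summand $E_\rho$ to $C_\tau$ by $\prod_{v\in\rho\setminus\tau}\partial_v$.
The resulting maps $P_\tau\to C_\tau$ carry the inclusions
$P_\tau\subseteq P_{\tau\setminus v}$ to the maps $\partial_v$. They are
surjective, by descending induction on $|\tau|$.

We claim that they are also injective. Form the complex $P(\sigma)$ from the
$P_\tau$ in the same way as $C(\sigma)$ is formed from the $C_\tau$. It is the
direct sum, over $\rho\supseteq\sigma$, of $E_\rho$ tensored with the augmented
chain complex of the simplex $\rho\setminus\sigma$, shifted up by one. So its
homology is $E_\sigma$, in degree zero. Thus $P(\sigma)\to C(\sigma)$ is a
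surjective quasi-isomorphism, and its kernel is acyclic. Suppose that $\sigma$
is maximal among the faces for which $P_\sigma\to C_\sigma$ is not injective.
Then this kernel is nonzero and concentrated in degree zero, which is a
contradiction. Hence $P_\tau\cong C_\tau$ for all $\tau$.

Now subdivide $Z$ along the hyperplanes $y_v=0$. A cell of the subdivision is
given by faces $\sigma\subseteq\tau$ and a choice of signs for the coordinates
outside $\sigma$. On it, $y_v=0$ for $v\in\sigma$, $0<|y_v|<1$ for
$v\in\tau\setminus\sigma$, and $|y_v|=1$ for $v\notin\tau$. Its dimension is
$|\tau|-|\sigma|$. The signs also determine a cube of $Z$ of type $\sigma$. The
cell and this cube lie in a common cube of type $\tau$, so we may identify the
flat sections of $T$ over them. The cochains on the cells of type
$(\sigma,\tau)$ therefore form a copy of $C_\sigma$. The coboundary is the sum
of the maps $\partial_v$, towards the types $(\sigma\setminus v,\tau)$, and of
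the identity maps, towards the types $(\sigma,\tau\cup v)$.

Replacing $C_\sigma$ by $P_\sigma$, we see that the cochain complex is
$\bigoplus_\rho Q_\rho\otimes E_\rho$. Here $Q_\rho$ has as a basis the pairs
$(\sigma,\tau)$ with $\tau\in K$ and $\sigma\subseteq\rho\cap\tau$. The pairs
with $\rho\cap\tau\ne\emptyset$ span a subcomplex of $Q_\rho$. Filter it by
$|\tau|$. The graded pieces are augmented chain complexes of the nonempty
simplices $\rho\cap\tau$, so this subcomplex is acyclic. The quotient has as a
basis the pairs $(\emptyset,\tau)$ with $\tau\in K-\rho$. It is the augmented
cochain complex of $K-\rho$, shifted up by one.
\end{proof}

This completes the proof of Theorem~\ref{thm:van}. \qed

\section{Concluding remark}

By the universal coefficient theorem, $B_j(K;\F_2)\ge B_j(K;\Q)$. So
\eqref{eq:intro} also holds with rational Betti numbers. We do not know whether
it holds over $\F_p$ for odd $p$ when $j\ge3$. Our argument needs the vanishing
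of $L^2$-homology on the links, and this can fail in odd characteristic
\cite{AOS21}. We also leave open Gal's inequalities for flag $\Q$-homology
spheres that are not $\F_2$-homology manifolds.

Finally, all our bounds on $\gamma_j$ are lower bounds. Nevo and Petersen
\cite{NP11} conjectured that the $\gamma$-vector of a flag sphere is the face
vector of a simplicial complex, which would give upper bounds as well. Our
method does not prove this. It is natural to ask whether their conjecture
extends to the numbers $\bar\gamma_j$ of a connected flag manifold.

\section*{Appendix}

For $4\le d\le10$, the sharp constants $c_{d,j}$ are as follows.
\[
\begin{array}{c|rrrrr}
d\setminus j&1&2&3&4&5\\ \hline
4&8&16\\
5&10&30\\
6&12&48&64\\
7&14&70&140\\
8&16&96&256&256\\
9&18&126&420&630\\
10&20&160&640&1280&1024
\end{array}
\]

\begin{thebibliography}{BOW+20}

\bibitem[Ago08]{Ago08}
I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008),
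269--284.

\bibitem[AOS21]{AOS21}
G.~Avramidi, B.~Okun and K.~Schreve, \emph{Mod $p$ and torsion homology growth
in nonpositive curvature}, Invent. Math. \textbf{226} (2021), 711--723.

\bibitem[AOS24]{AOS24}
G.~Avramidi, B.~Okun and K.~Schreve, \emph{Homology growth, hyperbolization,
and fibering}, Geom. Funct. Anal. \textbf{34} (2024), 303--376.

\bibitem[BOW+20]{BOW20}
C.~Bibby, A.~Odesky, M.~Wang, S.~Wang, Z.~Zhang and H.~Zheng, \emph{Minimal
flag triangulations of lower-dimensional manifolds}, Involve \textbf{13}
(2020), 683--703.

\bibitem[Bj\"o84]{Bjo84}
A.~Bj\"orner, \emph{Some combinatorial and algebraic properties of Coxeter
complexes and Tits buildings}, Adv. Math. \textbf{52} (1984), 173--212.

\bibitem[CD95]{CD95}
R.~Charney and M.~Davis, \emph{The Euler characteristic of a nonpositively
curved, piecewise Euclidean manifold}, Pacific J. Math. \textbf{171} (1995),
117--137.

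\bibitem[Cho26]{Cho26}
S.~Choi, \emph{Singer vanishing and Gal's conjecture}, preprint (2026),
arXiv:2612.19833.

\bibitem[Dav98]{Dav98}
M.~W. Davis, \emph{The cohomology of a Coxeter group with group ring
coefficients}, Duke Math. J. \textbf{91} (1998), 297--314.

\bibitem[DO01]{DO01}
M.~W. Davis and B.~Okun, \emph{Vanishing theorems and conjectures for the
$\ell^2$-homology of right-angled Coxeter groups}, Geom. Topol. \textbf{5}
(2001), 7--74.

\bibitem[ES09]{ES09}
D.~Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and
cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009),
859--888.

\bibitem[FS70]{FS70}
D.~Foata and M.-P. Sch\"utzenberger, \emph{Th\'eorie g\'eom\'etrique des
polyn\^omes eul\'eriens}, Lecture Notes in Math., vol. 138, Springer, 1970.

\bibitem[Gal05]{Gal05}
\'S.~R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional
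spheres}, Discrete Comput. Geom. \textbf{34} (2005), 269--284.

\bibitem[Jai21]{Jai21}
A.~Jaikin-Zapirain, \emph{The universality of Hughes-free division rings},
Selecta Math. (N.S.) \textbf{27} (2021), Paper No. 74.

\bibitem[Kle64]{Kle64}
V.~Klee, \emph{A combinatorial analogue of Poincar\'e's duality theorem},
Canad. J. Math. \textbf{16} (1964), 517--531.

\bibitem[LR26]{Links}
\emph{Of links and rings}, preprint (2026), arXiv:2612.37506.

\bibitem[MN14]{MN14}
S.~Murai and E.~Nevo, \emph{On $r$-stacked triangulated manifolds},
J. Algebraic Combin. \textbf{39} (2014), 373--388.

\bibitem[NP11]{NP11}
E.~Nevo and T.~K. Petersen, \emph{On $\gamma$-vectors satisfying the
Kruskal--Katona inequalities}, Discrete Comput. Geom. \textbf{45} (2011),
503--521.

\bibitem[NS09a]{NS09a}
I.~Novik and E.~Swartz, \emph{Socles of Buchsbaum modules, complexes and
posets}, Adv. Math. \textbf{222} (2009), 2059--2084.

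\bibitem[NS09b]{NS09b}
I.~Novik and E.~Swartz, \emph{Applications of Klee's Dehn--Sommerville
relations}, Discrete Comput. Geom. \textbf{42} (2009), 261--276.

\bibitem[SZ12]{SZ12}
H.~Shin and J.~Zeng, \emph{The symmetric and unimodal expansion of Eulerian
polynomials via continued fractions}, European J. Combin. \textbf{33} (2012),
111--127.

\bibitem[Wan19]{Wan19}
D.~Wang, \emph{The Eulerian distribution on involutions is indeed
$\gamma$-positive}, J. Combin. Theory Ser. A \textbf{165} (2019), 139--151.

\end{thebibliography}

\end{document}
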